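\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The sharp range of cuff lengths on Cantor tree surfaces]{The sharp range of cuff lengths for non-ergodicity of the geodesic flow on Cantor tree surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounds $L_n\le \ell\le U_n$ on the lengths of the level $n$ cuffs force a Cantor tree surface to have non-ergodic geodesic flow, whatever the twists. Under a mild regularity assumption on the bounds, which cannot be omitted, we give a necessary and sufficient condition. In particular, the upper bound $C/n^2$ in a theorem of Pandazis, recently relaxed to a constant by Bordenave, Dong and \v Sari\'c, can be replaced by $4\log(2^n/n^r)+C$ exactly when $r>1$. The bounds $an\le\ell\le bn$ force non-ergodicity exactly when $b\le 2a$ or $2b-a<8\log 2$. We also give a sharp criterion for blooming Cantor trees, with no bound on the genus between levels.
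\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic Riemann surface $X$ is called \emph{parabolic}, written $X\in O_G$, when it has no Green's function. This is equivalent to recurrence of Brownian motion, and to ergodicity of the geodesic flow on the unit tangent bundle (see \cite{AS,Sullivan,BHS}). We ask how far this property can be read off from the lengths of the \emph{cuffs}, the boundary geodesics of a pants decomposition.

A \emph{Cantor tree surface} $X_C$ is glued from geodesic pairs of pants in the pattern of the trivalent tree. One cuff $\alpha_0$ has level $0$, and for $n\ge1$ the $2^{n+1}$ cuffs at combinatorial distance $n$ from it have level $n$. We denote them by $\alpha_n^j$. A cuff $\alpha$ of level $n\geq 1$ bounds a pair of pants $P(\alpha)$ whose other two cuffs, the \emph{children} of $\alpha$, have level $n+1$.

McMullen \cite{McMullen} showed that $X_C\notin O_G$ when the cuff lengths lie between two positive constants. Basmajian, Hakobyan and \v Sari\'c \cite{BHS} showed that $X_C\in O_G$ when $\ell(\alpha_n^j)\le Cn/2^n$, and \v Sari\'c \cite{Saric} that $X_C\notin O_G$ when $\ell(\alpha_n^j)=n^r/2^n$ with $r>2$. Pandazis \cite{Pandazis} proved that $X_C\notin O_G$ if the lengths decrease along the ends and, for some $r>1$,
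\[
C_1\frac{n^r}{2^n}\le \ell(\alpha_n^j)\le \frac{C_2}{n^2}.
\]
Bordenave, Dong and \v Sari\'c \cite{BDS} then settled the case of bounded cuffs: such a surface is parabolic exactly when the dual graph, with the cuff lengths as conductances, is recurrent. In particular \cite[Theorem 1.4]{BDS}, if the cuff lengths are bounded above, then $X_C\notin O_G$ when $\ell(\alpha_n^j)\ge L_n$ and $\sum 2^{-n}/L_n<\infty$, while $X_C\in O_G$ when $\ell(\alpha_n^j)\le L_n$ and $\sum 2^{-n}/L_n=\infty$.

For unbounded cuffs the twists matter, as is known for flute surfaces from \cite{BHS} and from Hakobyan, Pandazis and \v Sari\'c \cite{HPS}. We find the exact range of lengths in which no choice of twists can make $X_C$ parabolic.

A \emph{window} is a pair of sequences $0<L_n\le U_n$. A surface is \emph{in the window} if each of its cuffs of level $n$ has length in $[L_n,U_n]$. The twists are arbitrary, and no monotonicity along the ends is required. Call a sequence \emph{regular} if it is eventually monotone and its successive differences have a limit in $[-\infty,\infty]$. For instance, eventually convex and eventually concave sequences are regular. Call the window regular if $L_n$ and $U_n-2L_{n+1}$ are regular.

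\begin{theorem}\label{thm:main}
Let $(L_n,U_n)$ be a regular window. Every Cantor tree surface in the window is non-parabolic if and only if at least one of the following holds:
\begin{gather}
\sum_n \frac1{2^n}\Big(\frac1{L_n}+e^{(2U_n-L_n)/8}\Big)<\infty, \tag{A}\\
\inf_n L_n>0\quad\text{and}\quad \sup_n\,(U_n-2L_{n+1})<\infty. \tag{B}
\end{gather}
Without regularity, \textup{(B)} is still sufficient, and so is \textup{(A)} if $L_n$ is bounded or eventually nondecreasing.
\end{theorem}

We single out two cases. First, the bounds
\[
C_1\frac{n^{r_1}}{2^n}\le\ell(\alpha_n^j)\le 4\log\frac{2^n}{n^{r_2}}+C_2\qquad(n\text{ large})
\]
force $X_C\notin O_G$ if and only if $r_1>1$ and $r_2>1$. This is the optimal form of the theorem of Pandazis. Second, for $0<a\le b$ the bounds $an\le \ell(\alpha_n^j)\le bn$ force $X_C\notin O_G$ if and only if
\[
b\le 2a\qquad\text{or}\qquad 2b-a<8\log2 .
\]

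To obtain a \emph{blooming Cantor tree surface} $\tilde X_C$, fix integers $g_n\ge1$. At each cuff of level $n\ge 1$ insert either nothing, or a compact surface with two boundary curves and genus at most $g_n$, decomposed into pants in any way. All cuffs of the inserted surface, its boundary included, are given level $n$. Pandazis \cite[Theorem 1.2]{Pandazis} extended his theorem to these surfaces when $g_n$ is bounded. Our criterion here needs neither bounded genus nor regularity.

\begin{theorem}\label{thm:bloom}
Let $0<L_n\le 1\le U_n$ and $g_n\ge1$ be arbitrary sequences. Every blooming Cantor tree surface in the window $(L_n,U_n)$ with genus bounds $g_n$ is non-parabolic if and only if
\begin{equation}\label{eq:bloom}
\sum_n \frac{g_n}{2^n}\Big(\frac1{L_n}+e^{U_n/4}\Big)<\infty .
\end{equation}
\end{theorem}

The exponent $\ell/4$ also occurs for the half-twist flutes of \cite{BHS}. As there, the mechanism is that a long cuff can be glued so that the thick parts on its two sides are far apart. The main work is to show that this can block all branches of the planar tree at once, at the best possible rate.

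Example \ref{ex:irregular} shows that the ``only if'' part of Theorem \ref{thm:main} fails for some irregular windows. We do not have an exact criterion for irregular windows in the planar case.

\section{Dirichlet integrals and sufficient conditions for each type}

We write $a\lesssim b$ if $a\le Cb$, where $C$ is a constant that may depend on the window or surface fixed at the outset. Put $D_Y(u)=\int_Y|\nabla u|^2$. Fix a compact set $K\subset X$ with nonempty interior. It is classical that $X\in O_G$ if and only if there are compactly supported smooth (equivalently, Lipschitz) functions equal to $1$ on $K$ with arbitrarily small Dirichlet integral \cite{AS}.

Let $X^\circ$ be the union of the pairs of pants. Either $X^\circ$ is complete and $X=X^\circ$, or $X$ is obtained from $X^\circ$ by attaching hyperbolic half-planes \cite{AR,BS}. In the second case neither surface is parabolic, because $X$ contains a half-plane and $X\setminus X^\circ$ has interior points. So we may assume $X=X^\circ$ when proving non-parabolicity, and $X^\circ\in O_G$ implies $X\in O_G$.

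\begin{lemma}\label{lem:par}
If $u$ is locally Lipschitz on $X^\circ$, tends to $\infty$ at infinity, and has finite Dirichlet integral, then $X\in O_G$.
\end{lemma}

\begin{proof}
Use the test functions $\min\{1,\max\{0,2-u/N\}\}$ and let $N\to\infty$.
\end{proof}

To build such functions we use the Abel--Dini theorem. If $a_n>0$ and $\sum a_n=\infty$, then $\delta_n=a_n/\sum_{k\le n}a_k$ satisfies
\begin{equation}\label{eq:dini}
\sum_n\delta_n=\infty,\qquad \sum_n\delta_n^2/a_n<\infty .
\end{equation}

The next criterion is a version of the finite energy flow test for networks \cite[Chapter 2]{LP}. For bounded cuffs it is one direction of \cite[Theorem 1.1]{BDS}. Let $X$ be glued from pairs of pants without cusps. A \emph{unit flow} is an antisymmetric function $\theta$ on the oriented edges of the dual graph, with net outflow $1$ at one pair of pants $P_0$ and $0$ at all others. Let $M(\alpha)$ be the largest length of a cuff of a pair of pants adjacent to $\alpha$.

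\begin{proposition}\label{prop:flow}
If some unit flow satisfies
\[
\sum_\alpha\theta(\alpha)^2\Big(\frac1{\ell(\alpha)}+e^{M(\alpha)/4}\Big)<\infty,
\]
then $X\notin O_G$.
\end{proposition}

\begin{proof}
We may ignore cuffs with the same pair of pants on both sides. For any other cuff $\alpha$, oriented from $P$ to $P'$, let $Y_\alpha$ be the four-holed sphere obtained by gluing $P$ to $P'$ along $\alpha$ only, and put
\[
R(\alpha)=\frac1{\ell(\alpha)}+\frac1{\ell(\partial Y_\alpha)}+e^{M(\alpha)/4}.
\]
One of $P,P'$ is not $P_0$. If $\beta_1,\beta_2$ are its other cuffs, then $|\theta(\alpha)|\le|\theta(\beta_1)|+|\theta(\beta_2)|$, so
\[
\theta(\alpha)^2/\ell(\partial Y_\alpha)\le 2\theta(\beta_1)^2/\ell(\beta_1)+2\theta(\beta_2)^2/\ell(\beta_2).
\]
Hence $E=\sum\theta(\alpha)^2R(\alpha)$ is finite. Let $u$ have compact support and equal $1$ on $P_0$, and let $u_P$ be its mean on $P$. Summation by parts, the Cauchy--Schwarz inequality and Lemma \ref{lem:four} give
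\[
1=\Big(\sum_\alpha\theta(\alpha)(u_P-u_{P'})\Big)^2\lesssim E\sum_\alpha D_{Y_\alpha}(u)\le 3E\,D_X(u). \qedhere
\]
\end{proof}

Our second criterion needs no upper bound on the lengths. It rests on the known fact that a planar surface with injectivity radius bounded below satisfies a linear isoperimetric inequality (see \cite{FR}).

\begin{proposition}\label{prop:triangle}
Suppose the cuff lengths of $X_C$ are bounded below, and $\ell(\alpha)-\ell(\alpha')-\ell(\alpha'')$ is bounded above over all cuffs $\alpha$ with children $\alpha',\alpha''$. Then $X_C\notin O_G$.
\end{proposition}

\begin{proof}
Let $o$ be the simple orthogeodesic from $\alpha$ to itself in $P(\alpha)$. The formula for right-angled pentagons \cite[Theorem 2.3.4]{Buser} gives $p,q>0$ with $p+q=\ell(\alpha)/2$ and
\[
\sinh^2\frac{\ell(o)}2=\frac{\cosh(\ell(\alpha')/2)}{\sinh p}\cdot\frac{\cosh(\ell(\alpha'')/2)}{\sinh q}\ge e^{(\ell(\alpha')+\ell(\alpha'')-\ell(\alpha))/2}.
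\]
So $\ell(o)$ is bounded below. Let $\gamma$ be a simple closed geodesic that is not a cuff. Among the pairs of pants whose interior it meets, take one farthest from $\alpha_0$. There $\gamma$ contains an essential simple arc from the upper cuff to itself, and this arc is at least as long as $o$. Thus all simple closed geodesics have length at least some $c>0$.

A compact connected subsurface $G$ bounded by $k$ simple closed geodesics has genus zero, so its area is $2\pi(k-2)\le 2\pi\ell(\partial G)/c$. By \cite[Lemma 1.2]{FR}, a linear isoperimetric inequality for such geodesic domains implies one for all relatively compact smooth domains. Cheeger's inequality now gives $\int u^2\lesssim D_{X_C}(u)$ for compactly supported $u$, so $X_C\notin O_G$.
\end{proof}

In particular, a Cantor tree surface whose cuff lengths are nondecreasing along the ends is never parabolic, whatever the growth rate and the twists.

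\section{Proof of Theorems \ref{thm:main} and \ref{thm:bloom}}

\subsection*{Spines and colorings}
We use the spine construction of Bowditch and Epstein \cite{BE}, in its form for geodesic boundary (see \cite{Mondello}). The \emph{spine} of a pair of pants $P$ is the graph of points having more than one shortest path to $\partial P$. The perpendicular segments from $\partial P$ to the spine fill $P$. The \emph{feet} of a vertex are the endpoints of its shortest paths to $\partial P$, and the feet cut the cuffs into arcs called \emph{sides}. Each edge has two sides. They have equal length, and we take this as the length of the edge. Thus each cuff runs along the spine by arclength. If the cuff lengths are $\ell_1\ge\ell_2,\ell_3$, there are two cases.
\begin{itemize}
\item If $\ell_1<\ell_2+\ell_3$, the spine is a theta graph. The edge between the $i$-th and $j$-th cuffs has length $(\ell_i+\ell_j-\ell_k)/2$.
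\item If $\ell_1\ge\ell_2+\ell_3$, the spine consists of two loops of lengths $\ell_2,\ell_3$ joined by a \emph{bar} of length $(\ell_1-\ell_2-\ell_3)/2$, possibly zero. The long cuff runs once around each loop and twice along the bar.
\end{itemize}
In both cases, if a cuff has length $\ell$ and the other two have lengths $\ell',\ell''$, then
\begin{equation}\label{eq:side}
\text{every side on this cuff has length at most }\tfrac12\big(\ell+|\ell'-\ell''|\big).
\end{equation}

A \emph{coloring} paints the spine black and white, with finitely many \emph{break points} where the color changes. It induces colorings of the three cuffs. The \emph{margin} $\mu(x)$ of a break point $x$ is its distance to the nearer end of its edge. We always require that margins, and distances between break points, be at least $1$. Let $f$ be $1$ on black and $0$ on white, except that it is linear on the unit interval centered at each break point. Extend $f$ to $P$ so that it is constant on the perpendicular segments. By Lemma \ref{lem:color},
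\begin{equation}\label{eq:cost}
D_P(f)\lesssim\sum_x e^{-\mu(x)}.
\end{equation}
We call the sum on the right the \emph{cost}. If two adjacent pairs of pants induce the same coloring on their common cuff, their functions agree there.

\subsection*{Sufficiency in Theorem \ref{thm:main}}
Condition (B) is sufficient by Proposition \ref{prop:triangle}. Assume (A), and put
\[
\sigma_n=(2U_n-L_n)/8.
\]
Suppose first that $L_n$ is bounded. Then $\sum2^{-n}(1/L_n+e^{U_n/4})<\infty$. A cuff of level $n$ has $M(\alpha)\le\max\{U_{n-1},U_n,U_{n+1}\}$, so Proposition \ref{prop:flow} applies to the flow that moves away from $\alpha_0$ and splits equally at each pair of pants.

Otherwise there is $m\geq1$ such that $4\le L_n\le L_{n+1}$ for $n\ge m$. Fix a cuff $\beta$ of level $m$ and a vertex $v(\beta)$ of the spine of $P(\beta)$. For each descendant $\alpha'$ of $\beta$, with parent $\alpha$ and level $n$, we choose inductively a vertex $v(\alpha')$ of the spine of $P(\alpha')$ such that, for all smooth $u$,
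\begin{equation}\label{eq:step}
\big(u_{v(\alpha)}-u_{v(\alpha')}\big)^2\lesssim\big(e^{\sigma_{n-1}}+e^{\sigma_n}+e^{\sigma_{n+1}}\big)\,D_{P(\alpha)\cup P(\alpha')}(u).
\end{equation}
Here $u_v$ is the local mean of $u$ given by Lemma \ref{lem:vertex}.

Suppose $v(\alpha)$ has a foot on $\alpha'$. By \eqref{eq:side} applied to $P(\alpha')$, this foot lies within distance
\[
\tfrac14(U_n+U_{n+1}-L_{n+1})\le\sigma_n+\sigma_{n+1}
\]
along $\alpha'$ of a foot of some vertex $v(\alpha')$ of $P(\alpha')$. Lemma \ref{lem:vertex} gives \eqref{eq:step}, since $e^{(\sigma_n+\sigma_{n+1})/2}\le e^{\sigma_n}+e^{\sigma_{n+1}}$.

If $v(\alpha)$ has no foot on $\alpha'$, then the spine of $P(\alpha)$ has a bar, and its other vertex has a foot on $\alpha'$. Let $j\in\{n-1,n\}$ be the level of the long cuff. The bar has length at most $(U_j-L_j)/2\le2\sigma_j$. We first cross it using Lemma \ref{lem:vertex}, which contributes $e^{\sigma_j}$, and then proceed as before.

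Now let $u$ have compact support and equal $1$ on $P(\beta)$. Telescoping gives
\[
1=u_{v(\beta)}=\sum_{n>m}2^{m-n}\sum_{\alpha'}\big(u_{v(\alpha)}-u_{v(\alpha')}\big),
\]
where $\alpha'$ runs over the $2^{n-m}$ descendants of $\beta$ of level $n$. By \eqref{eq:step} and the Cauchy--Schwarz inequality,
\[
1\lesssim D_{X_C}(u)\sum_{n>m}2^{m-n}\big(e^{\sigma_{n-1}}+e^{\sigma_n}+e^{\sigma_{n+1}}\big).
\]
The series converges by (A), so $X_C\notin O_G$.

\subsection*{Necessity in Theorem \ref{thm:main}}
Suppose the window is regular and both (A) and (B) fail. If $\sum2^{-n}/L_n=\infty$, then $L_n$ is bounded, being eventually monotone, and the surfaces with $\ell(\alpha_n^j)=L_n$ are parabolic by \cite[Theorem 1.4]{BDS}. So assume $\sum2^{-n}e^{\sigma_n}=\infty$, and put
\[
\Delta_n=U_n-2L_{n+1},\qquad t_n=\frac{2U_n-L_{n+1}}8=\frac{2\Delta_n+3L_{n+1}}8 .
\]

If $L_n$ is bounded, then $U_n$ is unbounded, so $\Delta_n\to\infty$ by regularity. In this case we shrink the window by replacing $L_n$ with $\sup_kL_k$ for large $n$. The series $\sum2^{-n}e^{\sigma_n}$ still diverges. If $L_n$ is unbounded, then $\Delta_n\to\infty$ because (B) fails. In both cases $L_n$ is now eventually nondecreasing, $\Delta_n\to\infty$, and the differences of $L_n$, $\Delta_n$ and $t_n$ have limits in $[0,\infty]$.

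If the differences of $L_n$ are bounded, then $t_n-\sigma_n$ is bounded. If not, then $t_n/n\to\infty$. Either way
\begin{equation}\label{eq:div}
\sum_n2^{-n}e^{t_n}=\infty,
\end{equation}
and therefore $\lim(t_{n+1}-t_n)\ge\log2$. So there is $m_0\ge1$ such that for $n\ge m_0$
\begin{equation}\label{eq:hyp}
L_{n+1}\ge L_n,\qquad \Delta_n\ge0,\qquad t_n\ge1,\qquad t_{n+1}\ge t_n+\tfrac12 .
\end{equation}
We shall often use that $U_n=4t_n+L_{n+1}/2$. In particular $U_n$ is increasing for $n\geq m_0$.

\begin{lemma}\label{lem:block}
For each $m\ge m_0$ there is a finite tree $G_m$ of pairs of pants, with all cuffs in the window, such that:
\begin{enumerate}
\item its top boundary cuff has level $m$ and length $L_m$;
\item its other boundary cuffs, the \emph{bottom cuffs}, have length $L_k$ when they have level $k$, and the number of them of level $k$ is $\lesssim k-m$;
\item there is a Lipschitz function $f:G_m\to[0,1]$, equal to $1$ on the top cuff and to $0$ on the bottom cuffs, with $D_{G_m}(f)\lesssim e^{-t_m}$.
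\end{enumerate}
The implied constants do not depend on $m$.
\end{lemma}

\begin{proof}
We build $G_m$ downward, together with matching colorings of the spines. The top cuff will be black and the bottom cuffs white. By \eqref{eq:cost} it suffices to bound the total cost.

The basic operation is to \emph{split} a colored cuff at two points $p,q$ with a new edge $J$ of length $y>0$. Let $I_1,I_2$ be the arcs into which $p,q$ cut the cuff. Attach the pair of pants whose children have lengths $|I_1|+y$ and $|I_2|+y$. Its spine is a theta graph with edges of lengths $|I_1|,|I_2|,y$, and we choose the twist so that the feet on the given cuff are $p$ and $q$. The two children are then the circles $I_1\cup J$ and $I_2\cup J$, where $J$ runs from $p$ to $q$. The arcs $I_1,I_2$ keep their colors, and $J$ is white except where we say otherwise.

Consider a cuff of level $k$ and length $U_k$ with a single black arc, of length $w$. Call it \emph{narrow} if $2\le w\le2t_k$. Call it \emph{wide} if $w>2t_k$ and the white arc has length at least $2t_k$.

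\smallskip
\emph{Step 1: the top cuff.} Split it at two antipodal points with $y=U_{m+1}-L_m/2\ge4t_{m+1}$. Paint black a segment of length $t_{m+1}$ at each end of $J$. Both children are wide, with black arcs of length
\[
w_0=L_m/2+2t_{m+1}.
\]
The cost is $2e^{-t_{m+1}}$.

\smallskip
\emph{Step 2: a wide cuff of level $k$.} Let $z$ be an endpoint of the black arc. Let $p$ and $q$ be the black and the white point at distance $t_k$ from $z$, and let $I_1$ be the arc through $z$. Split at $p,q$ with $y=2t_k+U_{k+1}-U_k$, and paint black the segment of $J$ of length $t_k$ starting at $p$.

The child $I_2\cup J$ has length $U_{k+1}$. Its black arc has the same length as before, and its white arc has grown by $U_{k+1}-U_k\ge4(t_{k+1}-t_k)$. So it is wide or narrow.

The child $I_1\cup J$ has a black arc of length $2t_k$, and its total length is
\[
\lambda=4t_k+U_{k+1}-U_k=U_{k+1}-L_{k+1}/2.
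\]
Thus $\lambda\ge4t_k$, and $L_{k+1}\le\lambda\le U_{k+1}$ by \eqref{eq:hyp}. Split this child at the center of its black arc and the antipodal point, with $y=U_{k+2}-\lambda/2\ge2t_k$. Paint black the segment of length $t_k$ at the black end of the new edge. Both resulting cuffs are narrow, with $w=2t_k$.

There are six break points in this step, all with margin at least $t_k$. We repeat the step on the child $I_2\cup J$ for as long as it is wide. This stops, since its black arc keeps the length $w_0$ while $t_k\to\infty$.

\smallskip
\emph{Step 3: carrying a narrow arc down.} Take a narrow cuff of level $k$, with black arc of length $w$. Choose $N\ge k$ with $\Delta_{N+1}\ge6w$. For $i=k,\dots,N-1$, attach below the narrow cuff of level $i$ the pair of pants whose children have lengths $U_{i+1}$ and $L_{i+1}$. Its spine has an edge with one side on the parent and the other on the first child, of length
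\[
\min\big\{U_i,\tfrac12(U_i+U_{i+1}-L_{i+1})\big\}\ge U_i-L_{i+1}/2=4t_i .
\]
Choose the twist so that the black arc is centered on this edge, and paint the rest of the spine white. The two margins are at least $2t_i-w/2\ge t_i$. The first child is narrow with the same $w$. The second is white and is declared a bottom cuff.

\smallskip
\emph{Step 4: closing a narrow arc.} Write $U=U_{N+1}$, so that $U\ge 2L_{N+2}+6w$. Split the narrow cuff of level $N$ at the center $p$ of its black arc and the antipodal point, with $y=U-U_N/2\ge U/2$. On $J$ paint black the segment of length $w/2$ starting at $p$, and the segment of length $w$ centered at distance $U/2-w$ from $p$. Each child has length $U$ and carries two black arcs of length $w$. Their centers divide it into arcs of lengths $U/2+w$ and $U/2-w$.

Below each child attach the pair of pants whose children have lengths $U/2-w$ and $U/2-3w$. Both numbers lie in $[L_{N+2},U_{N+2}]$. The spine has a bar of length $2w$, and the midpoints of its two sides divide the long cuff into arcs of lengths $U/2+w$ and $U/2-w$. Choose the twist so that these midpoints are the centers of the black arcs. Paint black the middle segment of the bar of length $w$, and everything else white. This matches the coloring of the long cuff, and the new cuffs are white.

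Below each of the four new cuffs attach a white pair of pants with both children of length $L_{N+3}$, and declare these children bottom cuffs. This step has a bounded number of break points. All have margin at least $w/2$, where we use $U_N\ge 4t_N\ge2w$ for the break points on $I_1$ and $I_2$.

\smallskip
By \eqref{eq:hyp}, $\sum_{i\ge k}e^{-t_i}\lesssim e^{-t_k}$. So Steps 3 and 4, started at a narrow cuff with black arc of length $w$, cost $\lesssim e^{-w/2}$. They are started twice with $w=w_0$, and for each $k>m$ at most four times with $w=2t_k$, at level $k+2$. The total cost is therefore
\[
\lesssim e^{-w_0/2}+\sum_{k>m}e^{-t_k}\lesssim e^{-t_m}.
\]
Each run of Steps 3 and 4 produces at most eight bottom cuffs on any one level, and $\lesssim k-m$ runs start before level $k$. This proves (2).
\end{proof}

Give each cuff of level $n\le m_0$ the length $L_n$. Attach a copy of $G_{m_0}$ below each cuff of level $m_0$. Then, recursively, attach a copy of $G_k$ below each bottom cuff of level $k$, with any twist. The result is a Cantor tree surface $X_C$ in the window.

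By \eqref{eq:div} we can choose $\delta_k$, $k\geq m_0$, as in \eqref{eq:dini} with $a_k=2^{-k}e^{t_k}$. Set $u=0$ above level $m_0$. On a copy of $G_m$ attached to a copy of $G_h$, set
\[
u=\sum_{m_0\le k\le h}\delta_k+(1-f)\sum_{h<k\le m}\delta_k ,
\]
where $h=m_0-1$ for the first copies. This function is locally Lipschitz. It tends to $\infty$ at infinity, because each value of $h$ occurs for only finitely many copies. By Lemma \ref{lem:block}(2), the number of copies with a given pair $(h,m)$ is $\lesssim2^h(m-h)$. Hence, by Lemma \ref{lem:block}(3) and the Cauchy--Schwarz inequality,
\[
D(u)\lesssim\sum_k\delta_k^2\sum_{h<k}\ \sum_{m\ge k}2^h(m-h)^2e^{-t_m}\lesssim\sum_k2^ke^{-t_k}\delta_k^2<\infty .
\]
The second inequality uses $t_m\ge t_k+(m-k)/2$. By Lemma \ref{lem:par}, $X_C\in O_G$. This proves Theorem \ref{thm:main}.

\subsection*{Proof of Theorem \ref{thm:bloom}}
Assume \eqref{eq:bloom}. Take the flow that splits equally at each branching of the tree and follows a simple path through each inserted surface. At level $n$ such a path crosses at most $2g_n+1$ cuffs. All but the first and last have $M(\alpha)\le U_n$, and these two have $M(\alpha)\le\max\{U_{n-1},U_n,U_{n+1}\}$. So the sum in Proposition \ref{prop:flow} is
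\[
\lesssim\sum_n2^{-n}\big(g_n/L_n+g_ne^{U_n/4}+e^{U_{n-1}/4}+e^{U_{n+1}/4}\big)<\infty,
\]
and $\tilde X_C\notin O_G$.

Conversely, suppose \eqref{eq:bloom} fails. Then $a_n=g_n2^{-n}/\varepsilon_n$ is not summable, either for $\varepsilon_n=L_n$ or for $\varepsilon_n=e^{-U_n/4}$. At each cuff of level $n$ insert a chain of $g_n$ two-holed tori, each made of two pairs of pants glued along two cuffs $\beta_1,\beta_2$. We choose the metric so that each torus carries a function equal to $1$ on its upper boundary and $0$ on its lower boundary, with Dirichlet integral $\lesssim\varepsilon_n$.

If $\varepsilon_n=L_n$, give all cuffs of level $n$ the length $L_n$. The half-collar of the upper boundary has modulus $\gtrsim1/L_n$, so it carries such a function.

If $\varepsilon_n=e^{-U_n/4}$, give $\beta_1,\beta_2$ the length $U_n$ and all other cuffs the length $1$. For $U_n<8$ use the half-collar again. For $U_n\ge8$, both spines are theta graphs with edges of lengths $\frac12,\frac12,U_n-\frac12$. Parametrize each $\beta_i$ by $s\in[-U_n/2,U_n/2]$, with $s=0$ at the midpoint of the short side of the upper pair of pants. Choose the twists so that the short sides of the lower pair of pants are centered at $|s|=U_n/2$. Both long edges then identify points of $\beta_1$ and $\beta_2$ with the same $|s|$. So painting $\{|s|<U_n/4\}$ black and the rest white colors both spines, with the upper boundary black and the lower boundary white. The four margins equal $(U_n-1)/4$, and \eqref{eq:cost} gives the required function.

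Take $\delta_n$ as in \eqref{eq:dini}. Using the functions just constructed, let $u$ increase by $\delta_n/g_n$ across each torus of level $n$, and be constant on the remaining pairs of pants. Then $u\to\infty$ at infinity, and
\[
D(u)\lesssim\sum_n2^ng_n\varepsilon_n(\delta_n/g_n)^2=\sum_n\delta_n^2/a_n<\infty .
\]
By Lemma \ref{lem:par}, $\tilde X_C\in O_G$. \qed

\begin{example}\label{ex:irregular}
Regularity cannot be dropped from Theorem \ref{thm:main}. Let $L_n=1$. Let $U_n=6n\log2$ if $n=k^2$ with $k\ge2$, and $U_n=1$ otherwise. Both (A) and (B) fail, but we show that every Cantor tree surface in this window is non-parabolic.

For $n=k^2$, each cuff $\beta$ of level $n-1$ and its four grandchildren bound a five-holed sphere $F$ with boundary lengths $1$. By Bers' theorem \cite[Chapter 5]{Buser}, we may replace the two interior cuffs of $F$ by disjoint geodesics $\gamma_1,\gamma_2$ of universally bounded length. We claim that some grandchild can be reached from $\beta$ by crossing only new cuffs of length $\gtrsim e^{-U_n/8}$.

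This is clear if $\beta$ shares a new pair of pants with a grandchild. Otherwise each $\gamma_i$ cuts off two grandchildren, and we must bound the longer of the two from below. We may assume that neither is an old cuff, so a child $\alpha$ of $\beta$ crosses $\gamma_1\cup\gamma_2$. It crosses each $\gamma_i$ an even number of times. If it crossed $\gamma_1$ twice and missed $\gamma_2$, it would separate $\beta$ from $\gamma_2$ and one more grandchild, hence from three grandchildren, which is false. The same holds with the indices exchanged. So there are at least four crossings, and \eqref{eq:collar} below proves the claim.

Send a flow along these paths, splitting it equally outside the subsurfaces $F$. At level $n$ it is spread equally over $\gtrsim2^n4^{-\sqrt n}$ cuffs. For the new decomposition, the sum in Proposition \ref{prop:flow} is
\[
\lesssim\sum_n2^{-n}4^{\sqrt n}+\sum_k2^{-k^2}4^k\,2^{3k^2/4}<\infty .
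\]
\end{example}

\appendix
\section{Estimates along the spine}

Let $P$ be a pair of pants. For $s\in\partial P$, let $h(s)$ be the length of the perpendicular segment from $s$ to the spine, and let $d(s)$ be the distance along $\partial P$ from $s$ to the nearest foot. In Fermi coordinates $(s,\rho)$ about a cuff, the metric is $d\rho^2+\cosh^2\!\rho\,ds^2$.

\begin{lemma}\label{lem:width}
We have $\frac12e^{-d(s)}\le\tanh h(s)\le2e^{-d(s)}$.
\end{lemma}

\begin{proof}
A lift of a vertex is at the same distance $h$ from at least three boundary geodesics of the universal cover $\tilde P\subset\mathbb H$. These bound disjoint half-planes, each seen from the vertex under the angle $2\arccos(\tanh h)$. So $\frac12\le\tanh h<1$ at every foot.

An edge lifts into the bisector of two ultraparallel geodesics. By the formula for Lambert quadrilaterals \cite[Theorem 2.3.1]{Buser}, on a side $[0,l]$ the function $g=\tanh h$ has the form $A\cosh(s-s_0)$. Therefore
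\[
g(s)=g(0)\frac{\sinh(l-s)}{\sinh l}+g(l)\frac{\sinh s}{\sinh l}.
\]
The two coefficients are nonnegative, and their sum $\cosh(s-l/2)/\cosh(l/2)$ lies between $e^{-d(s)}$ and $2e^{-d(s)}$.
\end{proof}

\begin{lemma}\label{lem:color}
The function $f$ of a coloring satisfies \eqref{eq:cost}, with a universal constant.
\end{lemma}

\begin{proof}
Since $f$ depends only on $s$, Lemma \ref{lem:width} gives
\[
D_P(f)=\int_{\partial P}f'(s)^2\int_0^{h(s)}\frac{d\rho}{\cosh\rho}\,ds=\int_{\partial P}f'(s)^2\arcsin(\tanh h(s))\,ds\le\pi\int_{\partial P}f'(s)^2e^{-d(s)}\,ds .
\]
Each break point $x$ accounts for two unit intervals on which $|f'|=1$ and $d\ge\mu(x)-\frac12$. Elsewhere $f'=0$.
\end{proof}

\begin{lemma}\label{lem:vertex}
For each vertex $v$ of the spine of a pair of pants $P$ with all cuff lengths at least $4$, there is a probability measure on $P$ whose means $u_v$ have the following property. Let $P,P'$ be adjacent or equal, and let their vertices $v,v'$ have feet on a common cuff $\alpha$, at distance $d\le\ell(\alpha)/2$ along $\alpha$. Then, with a universal constant, all smooth $u$ satisfy
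\[
(u_v-u_{v'})^2\lesssim e^{d/2}D_{P\cup P'}(u).
\]
\end{lemma}

\begin{proof}
Every closed geodesic in $P$ has length at least $1$; for the non-simple ones see \cite[Theorem 4.2.1]{Buser}. So the points at distances $\frac12,\frac32,\dots$ from $\partial P$ on a perpendicular segment are the centers of disjoint embedded discs of radius $\frac12$. Since $P$ has area $2\pi$, it follows that $h\le H$ for a universal $H$.

Let $K_v$ be the intersection of $\tilde P$ with the disc of radius $H+2$ about a lift of $v$. It is convex, and by Lemma \ref{lem:width} it contains a disc of radius $\frac12$. Hence it satisfies the Poincar\'e inequality with a universal constant. It also covers each point of $P$ a universally bounded number of times. Define $u_v$ as the mean of the lift of $u$ on $K_v$.

Take Fermi coordinates about $\alpha$, with the two feet at $s=0$ and $s=d$, and with $\rho>0$ in $P$. Put
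\[
(g_-,g_+)=\begin{cases}\big(-\frac12e^{-|s-d|},\ \frac12e^{-|s|}\big)&\text{if }P\ne P',\\[2pt]
\big(0,\ \frac12\max\{e^{-|s|},e^{-|s-d|}\}\big)&\text{if }P=P'.\end{cases}
\]
By Lemma \ref{lem:width} and $d+2\le\ell(\alpha)$, the region
\[
R=\{-1<s<d+1,\ g_-(s)<\rho<g_+(s)\}
\]
embeds in $P\cup P'$. It has bounded area, and its metric is uniformly bi-Lipschitz to $ds^2+d\rho^2$. Its width $W=g_+-g_-$ satisfies $\int_{-1}^{d+1}ds/W\lesssim e^{d/2}$.

Let $m(s)=\int_0^1u\big(s,(1-y)g_-(s)+yg_+(s)\big)\,dy$. Since $|g_\pm'|\le\frac12$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
\int_{-1}^{d+1}|m'|\,ds\lesssim\iint_R\frac{|\nabla u|}{W}\,d\rho\,ds\lesssim e^{d/4}D_R(u)^{1/2}.
\end{equation}
Let $u_Q$ be the Euclidean mean of $u$ on $Q=(-1,1)\times(0,\frac16)\subset R$. For $|s|<1$, the mean of $u(s,\cdot)$ on $(0,\frac16)$ differs from $m(s)$ by at most $\int_{g_-}^{g_+}|\nabla u|\,d\rho$. So $u_Q$ differs from the mean of $m$ on $(-1,1)$ by $\lesssim D_R(u)^{1/2}$. Moreover $Q$ lifts to $K_v$, so $|u_Q-u_v|\lesssim D_P(u)^{1/2}$. The same estimates compare $u_{v'}$ with the mean of $m$ on $(d-1,d+1)$. Together with \eqref{eq:osc}, they prove the lemma.
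\end{proof}

\section{A Poincar\'e inequality on a four-holed sphere}

We use two known results. The first is the theorem of Schoen, Wolpert and Yau \cite{SWY}: on a closed hyperbolic surface $Z$ of genus $g$, the first positive eigenvalue of the Laplacian satisfies $\lambda_1(Z)\ge c(g)\mathcal L(Z)$. Here $c(g)>0$, and $\mathcal L(Z)$ is the least total length of a family of disjoint simple closed geodesics that disconnects $Z$.

The second is the collar lemma \cite[Theorem 4.1.1]{Buser}: disjoint simple closed geodesics of length at most $\lambda$ have disjoint collars of half-width $\sinh^{-1}(1/\sinh(\lambda/2))$. So a closed geodesic $\beta$ that crosses such a family transversally at least $k\geq1$ times satisfies $\sinh(\ell(\beta)/2k)\sinh(\lambda/2)\ge1$. Hence
\begin{equation}\label{eq:collar}
\lambda\gtrsim e^{-\ell(\beta)/(2k)}.
\end{equation}

\begin{lemma}\label{lem:four}
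Let $Y$ be obtained by gluing two pairs of pants $P,P'$ along one cuff $\alpha$, with any twist. Let $M$ be the largest of the five cuff lengths. Then, with a universal constant, the means of a smooth function $u$ on $P$ and $P'$ satisfy
\[
(u_P-u_{P'})^2\lesssim\Big(\frac1{\ell(\alpha)}+\frac1{\ell(\partial Y)}+e^{M/4}\Big)D_Y(u).
\]
\end{lemma}

\begin{proof}
The double $Z$ of $Y$ has genus three. It has a pants decomposition consisting of $\alpha$, its mirror image $\bar\alpha$, and the four curves of $\partial Y$. Let $\Gamma$ be a family realizing $\mathcal L(Z)$. By minimality, it is the common boundary of two complementary components.

If $\Gamma$ consists of curves of the decomposition, then it contains $\alpha$, or $\bar\alpha$, or all of $\partial Y$. Otherwise $\Gamma$ crosses one of the six curves transversally. It does so an even number of times, and \eqref{eq:collar} with $k=2$ gives $\ell(\Gamma)\gtrsim e^{-M/4}$. Thus
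\[
\lambda_1(Z)\gtrsim\min\{\ell(\alpha),\ell(\partial Y),e^{-M/4}\}.
\]
Extend $u$ to $Z$ by reflection, and let $u_Y$ be its mean. Since $P$ and $P'$ have area $2\pi$,
\[
(u_P-u_{P'})^2\le\frac1\pi\int_Y(u-u_Y)^2\le\frac{D_Y(u)}{\pi\lambda_1(Z)}. \qedhere
\]
\end{proof}

\end{document}
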